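\documentclass[11pt,reqno]{amsart}

\usepackage{mathtools,amssymb,enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\cN}{\mathcal N}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Noncommutative scattering and solitons]
{The Sharp Scattering Threshold and Soliton Stability\\
for the Noncommutative Schr\"odinger Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the mass threshold for scattering in the focusing cubic
Schr\"odinger equation on the Moyal plane, whose radial part is the
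discrete Laguerre equation. The threshold is the mass of the classical
Townes soliton. Every solution of finite variance with at most this mass
scatters, with no symmetry assumption and with the endpoint included.
Every larger mass carries a standing wave. For radial solutions below the
threshold, finite energy suffices. The main tool is an expansion of the
pseudoconformal energy over pairs of singular values.

We also prove the asymptotic stability of large noncommutative solitons
predicted by Krueger and Soffer, for $\ell^2$ perturbations, all Laguerre
parameters $\alpha\ge0$, and all powers $p\ge3$. For $\alpha=0$ and $p=3$
the perturbation may be as large as the Townes mass.
\end{abstract}

\maketitle

\section{Introduction}

The discrete Laguerre operator
\[
(H_\alpha u)_n=-\gamma_{n-1}u_{n-1}+(2n+1+\alpha)u_n-\gamma_nu_{n+1},
\qquad \gamma_n=\sqrt{(n+1)(n+1+\alpha)},
\]
on $\ell^2(\N_0)$ is the radial Laplacian of noncommutative field theory
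\cite{CFW,GMS}. Our convention differs from that of \cite{KKT,Li} by
conjugation with $(-1)^n$. Its dispersive estimates were developed
\cite{KT,KKT} with a view to the long-time behavior of
\begin{equation}\label{eq:lattice}
\ii\partial_tu=H_\alpha u-|u|^{p-1}u .
\end{equation}
Li \cite[Theorem~1.3]{Li} recently proved, for all real $\alpha\ge0$,
\begin{equation}\label{eq:disp}
\|\e^{-\ii tH_\alpha}\|_{\ell^1\to\ell^\infty}\le(1+t^2)^{-1/2},
\end{equation}
and deduced that sufficiently small solutions of the cubic equation
scatter. This leaves two basic nonlinear questions. How large can a
solution be before dispersion fails? Do the solitons that then appear
attract the solutions around them?

We study the first question on the whole noncommutative plane. Let
$(e_n)$ be the standard basis of $\ell^2(\N_0)$, let
$ae_n=\sqrt n\,e_{n-1}$, and let $\|\cdot\|_q$ denote the Schatten norms.
The unknown is a Hilbert--Schmidt operator $X(t)$ satisfying
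\begin{equation}\label{eq:moyal}
\ii\partial_tX=HX-XX^*X,\qquad HX=[a^*,[a,X]].
\end{equation}
In terms of Weyl symbols this is
$\ii\partial_tf=-\Delta f-f\star\bar f\star f$ on $\R^2$. Radial symbols
correspond to diagonal matrices, for which \eqref{eq:moyal} is
\eqref{eq:lattice} with $\alpha=0$, $p=3$. More generally, the $\alpha$th
superdiagonal is invariant and carries the cubic equation for $H_\alpha$.

With $\langle X,Y\rangle=\tr X^*Y$, put
\[
M=\|X\|_2^2,\qquad K=\langle X,HX\rangle,\qquad
\Lambda=\|X\|_4^4,\qquad E=K-\tfrac12\Lambda .
\]
The mass $M$ and the energy $E$ are conserved. The finite-variance class
$\Sigma$ consists of the $X$ with $\sum(j+k+1)|X_{jk}|^2<\infty$. A
solution \emph{scatters} if $\e^{\ii tH}X(t)$ converges in
Hilbert--Schmidt norm as $t\to\pm\infty$. Let $Q$ be the Townes soliton,
the positive radial decaying solution of $-\Delta Q+Q=Q^3$ on $\R^2$, and
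set
\[
M_*=\frac{\|Q\|_{L^2}^2}{4\pi}=0.931\ldots .
\]
The condition $M\le M_*$ says that the symbol satisfies
$\|f\|_{L^2}\le\|Q\|_{L^2}$.

\begin{theorem}[Sharp scattering threshold]\label{thm:main}
For equation \eqref{eq:moyal} the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $X(0)\in\Sigma$ and $M\le M_*$, then $X$ scatters, and
$\|X(t)\|_4^4\le C(1+t^2)^{-1}$ with $C$ depending on the solution.
\item If $X(0)$ is diagonal, $K<\infty$, and $M<M_*$, then $X$ scatters.
\item For every $m>M_*$ there is a diagonal standing wave
$\e^{\ii\omega t}\Phi$ with $\omega>0$, $\Phi\in\Sigma$, and mass $m$. It
does not scatter.
\end{enumerate}
\end{theorem}

Thus all finite-variance solutions of mass $m$ scatter if and only if
$m\le M_*$. The same equivalence holds on the lattice for $\alpha=0$,
$p=3$.

Durhuus and Gayral \cite{DG} constructed wave operators for Moyal
equations, for small scattering data in general and for arbitrary radial
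scattering data. There the asymptotic state is prescribed. For the
initial value problem, the closest result is the small-data theorem
\cite[Corollary~12.2]{Li}; we know of no earlier large-data scattering
theorem. For the commutative equation, the threshold $\|Q\|_{L^2}$ goes
back to Weinstein \cite{Weinstein}, and scattering below it in $L^2$ is
due to Killip, Tao, and Visan \cite{KTV} and to Dodson \cite{Dodson}.
There the endpoint fails because of $\e^{\ii t}Q$. Endpoint scattering is
known when a defocusing quintic term is added \cite{Murphy,YZL}. In
\eqref{eq:moyal} it is produced by the star product itself.

\paragraph{Solitons.}
Krueger and Soffer \cite{KS1} constructed large solitons of
\eqref{eq:lattice} for $\alpha=0$ and odd $p$. In \cite{KS2} they
analyzed the linearized operator, predicted asymptotic stability, and
sketched a modulation argument. For $\alpha\ge0$ and $p\ge3$,
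Lemma~\ref{lem:family} gives standing waves
$\e^{\ii\omega(r)t}\Phi_r$ with $\Phi_r=re_0+O(r^{-1})$ for all large
$r$. These include the Krueger--Soffer solitons of large frequency. We say
that a solution $u$ \emph{resolves} if there are $r_+$, $u_+\in\ell^2$,
and a $C^1$ phase $\theta$ such that, as $t\to+\infty$,
\[
\bigl\|u(t)-\e^{\ii\theta(t)}\Phi_{r_+}-\e^{-\ii tH_\alpha}u_+\bigr\|_2\to0,
\qquad \theta'(t)\to\omega(r_+).
\]

\begin{theorem}[Asymptotic stability]\label{thm:soliton}
Let $\alpha\ge0$ and $p\ge3$, and let $u$ solve \eqref{eq:lattice}.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There are $\delta,r_1,C>0$, depending only on $\alpha,p$, such that
if $r\ge r_1$ and $\|u(0)-\Phi_r\|_2\le\delta$, then $u$ resolves and
\[
\sup_{t\ge0}\|u(t)-\e^{\ii\theta(t)}\Phi_r\|_2\le C\|u(0)-\Phi_r\|_2 .
\]
\item Let $\alpha=0$ and $p=3$. Suppose $v_0=0$, $\sum n|v_n|^2<\infty$,
and $\|v\|_2^2\le M_*$. There are $\delta(v),r(v)>0$ such that $u$
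resolves whenever $|z|\ge r(v)$ and $\|u(0)-ze_0-v\|_2\le\delta(v)$.
\end{enumerate}
\end{theorem}

\paragraph{Outline of the proof.}
Dilations do not preserve the star product, so the pseudoconformal
conservation law of Ginibre and Velo \cite{GV} fails for
\eqref{eq:moyal}. We expand the defect over pairs of singular values of
$X$. The relation $[a,a^*]=1$ makes the weights of this expansion a flow
on $\N_0$ with a unit source at each vertex. Pairs along which the
singular value decreases contribute with the favorable sign, and they
alone suffice for the sharp Gagliardo--Nirenberg inequality. The other
pairs are therefore controlled by the pseudoconformal energy itself, with
a constant independent of $M_*-M$. This proves
Theorem~\ref{thm:main}(i).

For part (ii) we prove a lattice Morawetz estimate, use it as in
\cite{ADM}, and compare the low frequencies with the commutative
equation. For Theorem~\ref{thm:soliton} we treat the peak of the soliton
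as a Dirichlet barrier, an idea found for standard lattices in
\cite{Bambusi,MY}. The boundary term has the favorable pseudoconformal
sign, which allows large perturbations.

\paragraph{Organization.}
Sections~\ref{sec:prelim}--\ref{sec:variance} prove
Theorem~\ref{thm:main}(i), and Sections~\ref{sec:energy}
and~\ref{sec:waves} prove parts (ii) and (iii).
Sections~\ref{sec:dirichlet} and~\ref{sec:solitons} prove
Theorem~\ref{thm:soliton}. Complex conjugation reverses time, so we work
with $t\ge0$.

\section{Preliminaries and a one-sided rearrangement inequality}
\label{sec:prelim}

Put $(\cN X)_{jk}=(j+k+1)X_{jk}$, $B_+X=a^*Xa$, $B_-X=aXa^*$, and
$D=\ii(B_+-B_-)$. Then $H=\cN-B_+-B_-$, $[\cN,B_\pm]=\pm2B_\pm$, and
$[B_-,B_+]=\cN$. Hence $\ii[H,\cN]=2D$, $\ii[H,D]=2H$, and
\begin{equation}\label{eq:Nt}
\cN_t:=\e^{-\ii tH}\cN\e^{\ii tH}=\cN-2tD+2t^2H .
\end{equation}
On diagonal matrices $K(u)=\sum(n+1)|u_{n+1}-u_n|^2$.

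We recall the Weyl calculus \cite{Folland}. For $\xi\in\C=\R^2$ let
$U(\xi)=\exp(\xi a^*-\bar\xi a)$, and define
\[
\Op f=\frac1\pi\int\chi(\xi)U(\xi)\,d\xi
\quad\text{when}\quad
f(x)=\frac1\pi\int\chi(\xi)\e^{\ii\xi\cdot x}\,d\xi .
\]
Then $4\pi\|\Op f\|_2^2=\|f\|_{L^2}^2$ and $(\Op f)^*=\Op\bar f$. The
operators $H$ and $\cN$ correspond to $-\Delta$ and
$\frac12(-\Delta+|x|^2)$, and translations of $f$ correspond to
conjugations by Weyl operators. The star product is defined by
$\Op(f\star g)=\Op f\Op g$ and is computed from
$U(\xi)U(\eta)=\e^{\ii\im(\xi\bar\eta)}U(\xi+\eta)$.

The following Gagliardo--Nirenberg inequality is proved by passing to the
modulus of the Fourier transform, as in \cite{LS}.

\begin{lemma}\label{lem:GN}
One has $\Lambda\le2MK/M_*$. Moreover, $M_*\le1$.
\end{lemma}

\begin{proof}
Let $X=\Op f$, and let $f^\sharp$ have coefficient function $|\chi|$. The
coefficient function of $X^*X$ is a twisted convolution, and its modulus
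is at most the coefficient function of $|f^\sharp|^2$. Thus
$4\pi\Lambda\le\|f^\sharp\|_{L^4}^4$. Weinstein's inequality
\cite{Weinstein},
\[
\|g\|_{L^4}^4\le2\|Q\|_{L^2}^{-2}\|g\|_{L^2}^2\|\nabla g\|_{L^2}^2,
\]
gives the first claim, because $\|f^\sharp\|_{L^2}^2=4\pi M$ and
$\|\nabla f^\sharp\|_{L^2}^2=4\pi K$. Testing it on a Gaussian gives the
second.
\end{proof}

A \emph{unit flow} is an array $c_{jk}\ge0$, $j,k\in\N_0$, with finitely
supported rows and columns, such that $\sum_k(c_{jk}-c_{kj})=1$ for every
$j$. The basic example is $c_{n,n+1}=n+1$, with all other entries zero.
The next lemma is related to the passive rearrangement of \cite{DTG}. It
is essential for us that only positive parts occur.

\begin{lemma}[One-sided rearrangement]\label{lem:flow}
Let $c$ be a unit flow, let $s_j\ge0$ be finitely supported, and let
$s^*$ be its decreasing rearrangement. For $q\ge1$,
\begin{equation}\label{eq:flow}
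\sum_{j,k}c_{jk}(s_j-s_k)_+^q\ge
\Gamma_q:=\sum_n(n+1)(s_n^*-s_{n+1}^*)^q .
\end{equation}
If $m=\sum s_j^2\le M_*$ and $\rho=\max s_j^2$, then, with an absolute
constant $C$,
\begin{equation}\label{eq:Gamma}
\sum s_j^4\le\frac{2m}{M_*}\Gamma_2,\qquad
\rho^{3/2}\le C\Gamma_2,\qquad \rho^4\le C\Gamma_4 .
\end{equation}
\end{lemma}

\begin{proof}
Relabel the vertices so that $s=s^*$. Summing the flow condition over
$j\le n$ gives $\sum_{j\le n<k}c_{jk}\ge n+1$. Since
$(s_j-s_k)^q\ge\sum_{j\le n<k}(s_n-s_{n+1})^q$ for $j<k$,
\eqref{eq:flow} follows. The first inequality in \eqref{eq:Gamma} is
Lemma~\ref{lem:GN} for the diagonal matrix $s$.

If $\rho>0$, put $R=\lceil4/\rho\rceil\le5/\rho$. Then
$s_R^2\le1/(R+1)\le\rho/4$, and H\"older's inequality gives
\[
\frac{\sqrt\rho}2\le\sum_{n<R}(s_n-s_{n+1})
\le C\min\bigl\{\Gamma_2^{1/2}R^{1/4},\ \Gamma_4^{1/4}R^{1/2}\bigr\}.
\]
This proves the other two inequalities.
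\end{proof}

Write $F=F(X)=XX^*X$. The group $\e^{-\ii tH}$ is strongly continuous on
the Hilbert--Schmidt class, on the form domain of $H$, and on $\Sigma$.
On each of these spaces $F$ is locally Lipschitz and
$\|F(X)\|\le3M\|X\|$. This follows from $\|X\|_\infty\le\|X\|_2$, the
Leibniz rule for $[a,\cdot\,]$, and
$\langle X,\cN X\rangle=\|aX\|_2^2+\|Xa^*\|_2^2+M$. Hence
\eqref{eq:moyal} is globally well posed in all three spaces.

For $X\in\Sigma$ define
\begin{gather*}
P_t(X)=\langle X,\cN_tX\rangle-t^2\Lambda,\qquad
\Psi(X)=4\im\langle F,HX\rangle,\\
\Theta(X)=2\re\langle F,(B_--B_+)X\rangle-\Lambda .
\end{gather*}
The pairings are understood as forms, and all these functionals are
continuous on $\Sigma$. We shall also need the Dirichlet problem
\begin{equation}\label{eq:dirichlet}
\ii\partial_tv=H_0v-|v|^2v+v_1e_0,\qquad v_0(0)=0,
\end{equation}
viewed as an equation for diagonal matrices. Its solutions satisfy
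$v_0\equiv0$, conserve mass, and are global in $\Sigma$.

\begin{lemma}[Evolution identities]\label{lem:evolution}
Let $X$ be a solution in $\Sigma$ of \eqref{eq:moyal} or
\eqref{eq:dirichlet}, and put $P(t)=P_t(X(t))$. Then $E$ is conserved,
$\Lambda'=\Psi$, and $P'\le2t\Theta$ for $t\ge0$.
\end{lemma}

\begin{proof}
Consider \eqref{eq:moyal}. The function $Y=\e^{\ii tH}X$ is $C^1$ in
$\Sigma$, with $Y'=\ii\e^{\ii tH}F$. Also, $X$ is $C^1$ in the dual of
$\Sigma$ and $F$ is continuous in $\Sigma$. Therefore
$\Lambda'=4\re\langle F,X'\rangle=\Psi$ and
$K'=2\im\langle F,HX\rangle=\Psi/2$.

The number $\langle F,\cN X\rangle$ is real, because
$\langle aF,aX\rangle=\tr\bigl(X^*X(aX)^*(aX)\bigr)$ and similarly on the
right. By \eqref{eq:Nt},
\[
\frac d{dt}\langle Y,\cN Y\rangle=2\im\langle F,\cN_tX\rangle
=4t\re\langle F,(B_--B_+)X\rangle+t^2\Psi .
\]
Hence $P'=2t\Theta$.

In \eqref{eq:dirichlet}, $v'$ contains the additional term
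$-\ii v_1e_0$. Since $v_0=0$ and $(H_0v)_0=-v_1$, it does not change
$\Lambda'$ or $K'$. Since $(\cN_tv)_0=(2\ii t-2t^2)v_1$, it adds
$-4t|v_1|^2$ to $P'$.
\end{proof}

The same computation conserves $E$ for finite-energy solutions. In all
cases $K\le E+M^2/2$ is bounded in time.

\section{The pseudoconformal energy in singular coordinates}
\label{sec:singular}

Suppose that $X$ has finitely many nonzero entries. Write
\[
X=\sum_js_j\psi_j\phi_j^*,\qquad s_0\ge s_1\ge\dots\ge0,
\]
where the orthonormal bases $(\psi_j)$ and $(\phi_j)$ agree with $(e_j)$
for large $j$. Put $\rho=s_0^2=\|X\|_\infty^2$ and
\begin{gather*}
a_{jk}=\langle\psi_j,a\psi_k\rangle,\qquad
b_{jk}=\langle\phi_j,a\phi_k\rangle,\\
c_{jk}=\tfrac12(|a_{jk}|^2+|b_{jk}|^2),\qquad
z_{jk}=a_{jk}\overline{b_{jk}} .
\end{gather*}
Then $|z_{jk}|\le c_{jk}$. Since $\|a^*\psi\|^2-\|a\psi\|^2=1$ for a unit
vector $\psi$, the array $c$ is a unit flow. Fix $t>0$. To each ordered
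pair $(j,k)$, with the indices suppressed, attach the numbers
\begin{gather*}
\nu=(s_j^2+s_k^2)c,\qquad \kappa=\nu-2s_js_k\re z,\qquad d=2s_js_k\im z,\\
g=(s_j-s_k)^2c,\qquad h=\nu-2td+2t^2\kappa .
\end{gather*}
All sums below are finite.

\begin{lemma}[Pair expansion]\label{lem:expansion}
One has $K=\sum\kappa$, $P_t=\sum h-t^2\Lambda$, and
\[
\Lambda=\sum(s_j^2-s_k^2)\nu,\quad
\Psi=-2\sum(s_j^2-s_k^2)d,\quad
\Theta=-\sum(s_j^2-s_k^2)\kappa .
\]
\end{lemma}

\begin{proof}
The form $\langle X,\cN X\rangle$ is half the sum of the squared
Hilbert--Schmidt norms of $aX$, $a^*X$, $aX^*$, and $a^*X^*$. It
therefore equals $\sum\nu$. If $X'=\sum s_j'\psi_j\phi_j^*$ with real
$s_j'$, then
\[
\langle X',B_-X\rangle=\sum s_j's_kz_{jk},\qquad
\langle X',B_+X\rangle=\sum s_js_k'\overline{z_{jk}} .
\]
Taking $X'=X$ gives $K=\sum\kappa$ and $\langle X,DX\rangle=\sum d$, and
hence the formula for $P_t$. The flow condition gives
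$\Lambda=\sum(s_j^4-s_k^4)c_{jk}$. Taking $X'=F$, for which
$s_j'=s_j^3$, gives the formulas for $\Psi$ and $\Theta$.
\end{proof}

The first estimate of the next lemma plays the role of Banica's
inequality \cite{Banica} for the commutative equation at critical mass.

\begin{lemma}[Estimates for one pair]\label{lem:pair}
For every pair, $\kappa\ge g$, $h\ge2t^2g$, and
\begin{equation}\label{eq:pair1}
(\nu-td)^2\le\nu(h-2t^2g),\qquad (s_j^2-s_k^2)^2\nu\le8\rho^2g .
\end{equation}
If $t\ge144$, then
\begin{equation}\label{eq:pair2}
2t^2|s_j^2-s_k^2|\kappa\le\rho\bigl(\tfrac32h+648\kappa\bigr).
\end{equation}
\end{lemma}

\begin{proof}
If $\nu=0$, all five numbers vanish, so assume $\nu>0$. We have
$\kappa-g=2s_js_k(c-\re z)\ge0$ and
\[
d^2\le4s_j^2s_k^2(c-\re z)(c+\re z)\le2\nu(\kappa-g).
\]
Expanding $(\nu-td)^2$ gives the first inequality in \eqref{eq:pair1},
and with it $h\ge2t^2g$. The second follows from
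$(s_j+s_k)^2(s_j^2+s_k^2)\le8\rho^2$.

Since $d^2\le2\nu\kappa$, we also have
$|\sqrt\nu-t\sqrt{2\kappa}|\le\sqrt h$. Consequently
$2t^2\kappa\le\frac98h+9\nu$, and \eqref{eq:pair1} gives
\[
|s_j^2-s_k^2|\nu\le\frac{2\rho}t\sqrt{h\nu}
\le2\rho\Bigl(\frac ht+\sqrt{2h\kappa}\Bigr).
\]
The left side of \eqref{eq:pair2} is thus at most
$\rho(\frac98h+18h/t+18\sqrt{2h\kappa})$. Finally,
$18\sqrt{2h\kappa}\le\frac14h+648\kappa$.
\end{proof}

\begin{proposition}[Key inequalities]\label{prop:key}
There are absolute constants $c_0,C>0$ such that, for $X\in\Sigma$ with
$M\le M_*$ and $t\ge144$, one has $P_t\ge0$ and
\begin{align}
2t^2\Theta+c_0t^2\rho^4&\le\rho\bigl(\tfrac32P_t+CK\bigr),\label{eq:key1}\\
|t\Psi+2\Lambda|&\le CP_t^{1/2}\bigl(\Lambda+t^{-2}P_t\bigr)^{7/6}.
\label{eq:key2}
\end{align}
\end{proposition}

\begin{proof}
Finite sections of $X$ have mass at most $M_*$ and converge in $\Sigma$,
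so we may use the preceding expansions. Lemma~\ref{lem:flow} gives
$\sum_{j<k}g\ge\Gamma_2\ge\Lambda/2$. Since $h\ge2t^2g\ge0$, it follows
that
\begin{equation}\label{eq:Plower}
P_t\ge\sum_{j>k}h,\qquad P_t\ge\sum_{j,k}(h-2t^2g)\ge0 .
\end{equation}

Split the sum for $\Theta$ according to the order of $j$ and $k$. By
Lemma~\ref{lem:flow},
\[
\sum_{j<k}(s_j^2-s_k^2)\kappa\ge\sum_{j<k}(s_j-s_k)^4c_{jk}
\ge\Gamma_4\ge\rho^4/C .
\]
By \eqref{eq:pair2} and \eqref{eq:Plower}, the pairs with $j>k$
contribute at most $\rho(\frac32P_t+648K)$ to $2t^2\Theta$. This proves
\eqref{eq:key1}.

Next, $t\Psi+2\Lambda=2\sum(s_j^2-s_k^2)(\nu-td)$. The Cauchy--Schwarz
inequality, \eqref{eq:pair1}, and \eqref{eq:Plower} bound its modulus by
$C\rho(\sum g)^{1/2}P_t^{1/2}$. Now
$\rho\le C\Gamma_2^{2/3}\le C(\sum g)^{2/3}$ and
$2\sum g\le t^{-2}\sum h=\Lambda+t^{-2}P_t$. This proves \eqref{eq:key2}.
\end{proof}

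\section{Completion for finite variance}\label{sec:variance}

\begin{proposition}\label{prop:decay}
Every solution in $\Sigma$ of \eqref{eq:moyal} or \eqref{eq:dirichlet}
with $M\le M_*$ satisfies $\Lambda(t)\le C(1+t^2)^{-1}$.
\end{proposition}

\begin{proof}
Let $t\ge144$. Since $K$ is bounded, Lemma~\ref{lem:evolution} and
\eqref{eq:key1} show that $\widetilde P=P+C_1$, for a suitable
$C_1\ge1$, satisfies
\[
t\widetilde P'+c_0t^2\rho^4\le\tfrac32\rho\widetilde P .
\]
As $\rho\le M\le1$, this first gives $\widetilde P\le Ct^{3/2}$. Young's
inequality gives
$\frac32\rho\widetilde P\le\frac12c_0t^2\rho^4+Ct^{-2/3}\widetilde P^{4/3}$,
and therefore
\[
\widetilde P'+\tfrac12c_0t\rho^4\le Ct^{-5/3}\widetilde P^{4/3}
\le Ct^{-7/6}\widetilde P .
\]
Hence $P$ is bounded and $\int^\infty t\rho^4\,dt<\infty$. Because
$\Lambda\le\rho M$, we obtain $\liminf_{t\to\infty}\Lambda=0$.

Put $y=\Lambda+t^{-2}$. By \eqref{eq:key2},
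$ty'\le-2y+C_2y^{7/6}$. This says that
\[
t^{-1/3}\bigl(y^{-1/6}-C_2/2\bigr)
\]
is nondecreasing. It is positive at some time, since $\liminf y=0$.
Thus $y\le Ct^{-2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(i)}]
By Proposition~\ref{prop:decay},
$\|F\|_2=\|X\|_6^3\le\|X\|_4^3\le C(1+t^2)^{-3/4}$. The derivative of
$\e^{\ii tH}X(t)$ is therefore integrable.
\end{proof}

\section{Radial solutions of finite energy}\label{sec:energy}

In this section $u$ solves \eqref{eq:lattice} with $\alpha=0$, $p=3$,
$K<\infty$, and $0<M<M_*$. We use the following known results.

\begin{enumerate}[label=\textup{(\Alph*)}]
\item For $\alpha\ge0$, the group $\e^{-\ii tH_\alpha}$ maps $\ell^2$
into $L^4_t\ell^4$, and its retarded Duhamel operator maps
$L^{4/3}_t\ell^{4/3}$ into $L^4_t\ell^4\cap L^\infty_t\ell^2$
\cite[Corollary~12.1]{Li}.
\item A radial $L^2$ solution of $\ii\partial_tf=-\Delta f-|f|^2f$ on
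$\R^2$ with $\|f(0)\|_{L^2}^2\le4\pi M<\|Q\|_{L^2}^2$ is global, and
$\|f\|_{L^4_{t,x}}\le C(M)$ \cite{KTV}. By persistence of regularity,
$\|\nabla f\|_{L^4_{t,x}}\le C(M)\|\nabla f(0)\|_{L^2}$.
\item If $f$ is radial with Fourier support in a fixed annulus, then
$\|\e^{\ii t\Delta}f\|_{L^q_{t,x}}\le C\|f\|_{L^2}$ for $q>10/3$
\cite{Shao}.
\item If $f$ has Fourier support in $|\xi|\le N$, then
$\|\Op f\|_q\le C_N\|f\|_{L^q}$ for $1\le q\le\infty$.
\end{enumerate}
Statement (D) is Werner's Young inequality \cite{Werner} for the
convolution of a function with a trace-class operator. Indeed, $f=f*k$
for a Schwartz function $k$, and $\Op k$ is trace class.

\begin{lemma}[Morawetz estimate]\label{lem:morawetz}
For $T\ge1$, $\int_0^T\Lambda\,dt\le CT^{2/3}$.
\end{lemma}

\begin{proof}
Put $\delta_n=u_{n+1}-u_n$. Summing the differences of $|u_n|^2$ gives
\begin{equation}\label{eq:strauss}
|u_n|^2\le2\sqrt{MK/(n+1)} .
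\end{equation}
For a large integer $R$ let $\mu_n=n+1$ if $-1\le n\le R-1$, and
$\mu_n=2\sqrt{R(n+1)}-R$ if $n\ge R-1$. The quantity
$I=\sum\mu_n\im(\bar u_n\delta_n)$ satisfies $|I|\le2\sqrt{RMK}$. Put
$A_n=(n+1)(\mu_{n+1}-\mu_n)$ and $b_n=\mu_n-A_n$.

Insert $u_n'=\ii(n+1)\delta_n-\ii n\delta_{n-1}+\ii|u_n|^2u_n$, use
$2\re(\bar u_nu_{n+1})=|u_n|^2+|u_{n+1}|^2-|\delta_n|^2$, and sum by
parts. The result is
\begin{align*}
I'={}&\sum A_n|\delta_n|^2-\sum b_n\re(\bar\delta_n\delta_{n+1})
+\sum(n+1)(\mu_{n+1}-2\mu_n+\mu_{n-1})\re(\bar u_n\delta_n)\\
&-\frac12\sum(\mu_n-\mu_{n-1})|u_n|^4
+\frac12\sum\mu_n(|u_n|^2-|u_{n+1}|^2)|\delta_n|^2 .
\end{align*}
To justify it, multiply $\mu_n$ by a smooth cutoff at scale $k$, so that
all sums are finite. Then let $k\to\infty$ in the time-integrated
identity, by dominated convergence.

For $n\le R-2$ we have $A_n=n+1$ and $b_n=0$. For $n\ge R-1$,
\[
A_n=\sqrt{R(n+1)}+O(1),\qquad b_n=\sqrt{R(n+1)}-R+O(1),
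\]
so $A_n\ge\frac12(|b_n|+|b_{n-1}|)$. The first two terms together are
therefore at least $\sum_{n\le R-2}(n+1)|\delta_n|^2$. The coefficient in
the third term is bounded and vanishes for $n\le R-2$, so that term is
$O(R^{-1/2})$. The fourth is at least $-\Lambda/2$. By
\eqref{eq:strauss}, the part $n\ge R-1$ of the fifth is $O(R^{-1/2})$.

The factor $1+\frac12(|u_n|^2-|u_{n+1}|^2)$ is always nonnegative, and it
is at least one when $|u_n|\ge|u_{n+1}|$. Hence
\[
I'\ge\sum_{n\le R-2}(n+1)(|u_n|-|u_{n+1}|)_+^2-\tfrac12\Lambda-CR^{-1/2}.
\]
Let $\varepsilon=\sup_{n\ge R-1}|u_n|\le CR^{-1/4}$. Apply
Lemma~\ref{lem:flow} to $s_n=(|u_n|-\varepsilon)_+$ and the basic unit
flow. Since $\sum s_n^4\ge\Lambda-4\varepsilon\|u\|_3^3$, we obtain
\[
I'\ge\tfrac12(M_*/M-1)\Lambda-CR^{-1/4}.
\]
Integrate over $[0,T]$ and take $R$ comparable to $T^{4/3}$.
\end{proof}

\begin{lemma}\label{lem:times}
There are $\tau_k\to\infty$ such that
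$\sup_{t\ge0}\|\e^{-\ii tH_0}u(\tau_k)\|_\infty\to0$.
\end{lemma}

\begin{proof}
We have $\||u|^2u\|_1\le(M\Lambda)^{1/2}$. Duhamel's formula and
\eqref{eq:disp} give, for $t\ge0$,
\[
\|\e^{-\ii tH_0}u(\tau)\|_\infty\le
\|\e^{-\ii(t+\tau)H_0}u(0)\|_\infty
+C\int_0^\tau\frac{\Lambda(s)^{1/2}}{1+\tau-s}\,ds .
\]
The first term tends to zero as $\tau\to\infty$, by \eqref{eq:disp} and
density. By Lemma~\ref{lem:morawetz}, the mean of the second over
$\tau\in[T,2T]$ is $O(T^{-1/6}\log T)$.
\end{proof}

Fix a smooth $\beta\colon\R\to[0,1]$, equal to one on $[-1,1]$ and
supported in $[-4,4]$, and put $\Pi_N=\beta(H_0/N^2)$. Each $\Pi_N$ is
bounded on $\ell^\infty$, since it is an integral of Weyl conjugations
against a Schwartz function.

\begin{lemma}[Low frequencies]\label{lem:low}
Let $\|\phi\|_2^2\le M$ and $0<\varepsilon\le1/2$. There is a function
$v$ with $v(0)=\Pi_\varepsilon\phi$ such that
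\[
\|v\|_{L^4_t\ell^4}\le C(M),\qquad
\|\ii v'-H_0v+|v|^2v\|_{L^{4/3}_t\ell^{4/3}}\le C(M)\varepsilon .
\]
\end{lemma}

\begin{proof}
Let $f$ be the solution in (B) whose initial value is the symbol of
$\Pi_\varepsilon\phi$. Then $\|\nabla f\|_{L^4_{t,x}}\le C\varepsilon$.
Put $\tilde f=\beta(-\Delta)f$ and $v=\Op\tilde f$. The first bound
follows from (D). The error has symbol
\[
\tilde f\star\overline{\tilde f}\star\tilde f-\beta(-\Delta)(|f|^2f),
\]
whose Fourier support lies in $|\xi|\le6$. By (D) it suffices to estimate
this symbol in $L^{4/3}_{t,x}$.

Since $\|(1-\beta(-\Delta))g\|_{L^q}\le C\|\nabla g\|_{L^q}$, both
$\beta(-\Delta)(|f|^2f)$ and $|\tilde f|^2\tilde f$ differ from $|f|^2f$
by $O(\varepsilon)$ in that norm. The difference between the triple star
product and the pointwise product has a smooth trilinear multiplier that
vanishes at the origin. On bounded frequencies it can be written as
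$\sum_{j=1}^3\xi_j\cdot m_j(\xi_1,\xi_2,\xi_3)$ with
$m_j\in C_c^\infty$. Its contribution is therefore at most
$C\|\nabla\tilde f\|_{L^4_{t,x}}\|\tilde f\|_{L^4_{t,x}}^2\le C\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(ii)}]
Put $\phi_k=u(\tau_k)$, and take all time norms over $[0,\infty)$. We
claim that, for each fixed $\varepsilon$,
\begin{equation}\label{eq:high}
\|\e^{-\ii tH_0}(1-\Pi_\varepsilon)\phi_k\|_{L^4_t\ell^4}\to0 .
\end{equation}
By (A), the part $(1-\Pi_N)\phi_k$ contributes at most $C\sqrt K/N$. The
free evolution of $(\Pi_N-\Pi_\varepsilon)\phi_k$ is bounded in
$L^{7/2}_t\ell^{7/2}$ by (C) and (D). It tends to zero in
$L^\infty_t\ell^\infty$ by Lemma~\ref{lem:times}. Interpolating and then
letting $N\to\infty$ proves \eqref{eq:high}.

Let $v$ be given by Lemma~\ref{lem:low} for $\phi=\phi_k$, with $k$ so
large that the norm in \eqref{eq:high} is at most $\varepsilon$. Divide
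$[0,\infty)$ into $J=J(M)$ consecutive intervals $I_j$ on which
$\|v\|_{L^4_t\ell^4}\le\eta$, where $\eta$ is a small absolute constant.
By (A), the norms $x_j=\|u(\tau_k+\cdot)-v\|_{L^4(I_j;\ell^4)}$ satisfy
\[
x_j\le C(M)\varepsilon+C\sum_{i\le j}(\eta^2x_i+x_i^3),
\]
and the same holds on initial segments of $I_j$. Induction and continuity
give $x_j\le C'(M)\varepsilon$ if $\varepsilon$ is small in terms of $M$.
Thus $u\in L^4([0,\infty);\ell^4)$. The dual of the homogeneous estimate
in (A) now shows that $\e^{\ii tH_0}u(t)$ converges.
\end{proof}

\section{Standing waves above the threshold}\label{sec:waves}

We use twice the following identity, valid for an eventually constant
real weight $y$ and for $g$ in the form domain of $H_\alpha$:
\begin{equation}\label{eq:IMS}
\re\langle y^2g,H_\alpha g\rangle=\langle yg,H_\alpha yg\rangle
-\sum\gamma_n(y_{n+1}-y_n)^2\re(\bar g_ng_{n+1}).
\end{equation}

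\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(iii)}]
Let $m>M_*$. We minimize $E$ over finite-energy sequences of mass at most
$m$. Since $\|\nabla Q\|_{L^2}^2=\frac12\|Q\|_{L^4}^4$, every multiple
$\lambda Q$ with $\lambda>1$ has negative commutative energy. In the
variable $x=|y|^2/4$, approximation therefore gives a real
$g\in C_c^\infty(\R)$ with
\[
\int_0^\infty g^2<m,\qquad \int_0^\infty xg'^2<\frac12\int_0^\infty g^4 .
\]
By convergence of Riemann sums, $u_n=\varepsilon g(\varepsilon^2n)$ has
$M<m$ and $E<0$ for small $\varepsilon$. The infimum is thus negative,
and it is at least $-m^2/2$.

By density and \eqref{eq:flow}, there is a minimizing sequence consisting
of nonnegative decreasing sequences. They satisfy $u_n^2\le m/(n+1)$, so
a subsequence converges in $\ell^4$. By Fatou's lemma its limit $\Phi$ is
a minimizer. Its mass is $m$, since otherwise multiplication by a number
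slightly larger than one would lower its negative energy. Hence
$H_0\Phi+\omega\Phi=\Phi^3$, with $\omega m=\Lambda-K>0$.

Apply \eqref{eq:IMS} with $y_n^2=\min\{n+1,k\}$. This gives
\[
\omega\sum y_n^2\Phi_n^2\le\sum(n+1)\Phi_n^4+\frac m4\le m^2+\frac m4,
\]
and letting $k\to\infty$ shows that $\Phi\in\Sigma$. Finally,
$\e^{\ii t(H+\omega)}\Phi$ has constant norm and tends weakly to zero, so
the standing wave does not scatter.
\end{proof}

\section{The Dirichlet Laguerre operator}\label{sec:dirichlet}

Fix $\alpha\ge0$. Let $L\ge0$ be the compression of $H_\alpha$ to the
sites $n\ge1$, and put $w_n=(1+n)^{3+\alpha/2}$. Sequences on these sites
are extended by zero when convenient.

\begin{lemma}[Uniform resolvent bound]\label{lem:resolvent}
The operators $w^{-1}(L-\zeta)^{-1}w^{-1}$, $\zeta\in\C\setminus\R$, are
uniformly bounded.
\end{lemma}

\begin{proof}
Put $\sigma_n=\binom{n+\alpha}n^{1/2}\ge1$. By \cite[Remark~3.2]{KKT},
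the kernel of $\e^{-\ii tH_\alpha}$ is
\[
k_t(n,m)=\frac{\sigma_n\sigma_m}{(1+\ii t)^{1+\alpha}}
\Bigl(\frac{\ii t}{1+\ii t}\Bigr)^{n+m}
{}_2F_1(-n,-m;\alpha+1;-t^{-2}).
\]
For $t\ge1+n+m$, the hypergeometric factor differs from one by at most
$\e^{nm/t^2}-1$. Hence
\[
|k_t(n,m)-\sigma_n\sigma_mk_t(0,0)|\le C\sigma_n\sigma_m(1+n+m)t^{-2}.
\]
For smaller $t$ the difference is at most $2\sigma_n\sigma_m$. Let
$\im\zeta>0$. Integrating against $\ii\e^{\ii\zeta t}$ shows that the
kernel $G$ of $(H_\alpha-\zeta)^{-1}$ has the form
\[
G(n,m)=\sigma_n\sigma_m(\fm+r_{nm}),\qquad |r_{nm}|\le C(1+n+m),
\]
where
\[
\fm(\zeta)=\ii\int_0^\infty\frac{\e^{\ii\zeta t}\,dt}{(1+\ii t)^{1+\alpha}}
=\frac1{\Gamma(\alpha+1)}\int_0^\infty
\frac{\lambda^\alpha\e^{-\lambda}}{\lambda-\zeta}\,d\lambda .
\]
By the Schur complement formula, the kernel of $(L-\zeta)^{-1}$ is
\begin{equation}\label{eq:schur}
G(n,m)-\frac{G(n,0)G(0,m)}{\fm}
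=\sigma_n\sigma_m\Bigl(r_{nm}-r_{n0}-r_{0m}-\frac{r_{n0}r_{0m}}{\fm}\Bigr).
\end{equation}

We claim that $|r_{n0}/\fm|\le C(1+n)^2$. The function $\fm$ extends
continuously to $\R\setminus\{0\}$. Its imaginary part is positive in the
upper half-plane and on $(0,\infty)$, and $\fm>0$ on $(-\infty,0)$. At
zero it tends to $1/\alpha$ if $\alpha>0$, and its modulus diverges
logarithmically if $\alpha=0$. Thus $|\fm|$ is bounded below on bounded
sets, which proves the claim there.

For $|\zeta|\ge1$, integration by parts gives $|\fm|\le C/|\zeta|$, so
$|G(n,0)|\le C\sigma_n(1+n)$. The equation
$\zeta G(\cdot,0)=H_\alpha G(\cdot,0)-e_0$ improves this to
$|G(n,0)|\le C\sigma_n(1+n)^2/|\zeta|$. At $n=0$ it then gives
$\zeta\fm=-1+O(|\zeta|^{-1})$. The claim follows for large $|\zeta|$.

Hence \eqref{eq:schur} is $O\bigl(w_nw_m(1+n)^{-1}(1+m)^{-1}\bigr)$, and
the weighted resolvent has bounded Hilbert--Schmidt norm. Adjoints give
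the lower half-plane.
\end{proof}

For a time interval $I$ put
$\|v\|_{Z(I)}=\|v\|_{L^4(I;\ell^4)}+\|w^{-1}v\|_{L^2(I;\ell^2)}$.

\begin{proposition}\label{prop:linear}
If $\ii v'=Lv+G_1+G_2$ on an interval $I$ with left endpoint $T$, then
\[
\|v\|_{Z(I)}+\|v\|_{L^\infty(I;\ell^2)}\le
C\bigl(\|v(T)\|_2+\|G_1\|_{L^{4/3}(I;\ell^{4/3})}+\|wG_2\|_{L^2(I;\ell^2)}\bigr).
\]
If $I=[T,\infty)$ and the right side is finite, then
$\e^{\ii tH_\alpha}v(t)$ converges in $\ell^2$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:resolvent} and Kato's smoothing theorem \cite{Kato},
$w^{-1}\e^{-\ii tL}$ maps $\ell^2$ into $L^2_t\ell^2$, and the retarded
Duhamel operator is bounded on $L^2_t\ell^2$ when multiplied by $w^{-1}$
on both sides.

The spectral density $\lambda^\alpha\e^{-\lambda}/\Gamma(\alpha+1)$ of
$e_0$ is bounded. Plancherel's theorem therefore gives
\begin{equation}\label{eq:e0}
\Bigl\|\int g(s)\e^{\ii sH_\alpha}e_0\,ds\Bigr\|_2\le C\|g\|_{L^2}.
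\end{equation}
A free solution $v=\e^{-\ii tL}\phi$ satisfies
$\ii v'=H_\alpha v+\gamma_0v_1e_0$, with
$\|v_1\|_{L^2_t}\le C\|\phi\|_2$. By (A), \eqref{eq:e0}, and the
Christ--Kiselev lemma \cite{CK}, we get
$\|v\|_{L^4_t\ell^4}\le C\|\phi\|_2$. The remaining retarded estimates
follow from the two homogeneous estimates, their duals, and \cite{CK},
since in each of them the output time exponent exceeds the input
exponent.

On a half-line the dual estimates show that $\e^{\ii tL}v(t)$ converges
to some $\phi$. By \eqref{eq:e0},
$\e^{\ii tH_\alpha}\e^{-\ii tL}\phi$ converges as well.
\end{proof}

\section{Solitons and radiation}\label{sec:solitons}

Fix $\alpha\ge0$ and $p\ge3$. Now write $F(u)=|u|^{p-1}u$, and let
$u^\perp$ be the restriction of $u$ to $n\ge1$. Equation
\eqref{eq:lattice} is globally well posed in $\ell^2$ and conserves mass,
because $F$ is locally Lipschitz and gauge invariant.

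\begin{lemma}[The soliton family]\label{lem:family}
For all large $r$ there is a unique real solution of
$H_\alpha\Phi+\omega\Phi=F(\Phi)$, $\omega\in\R$, with $\Phi(0)=r$ and
$\|\Phi^\perp\|_2\le1$. Call it $\Phi_r$, with frequency $\omega(r)$. The
map $\varphi(r\e^{\ii\theta})=\e^{\ii\theta}\Phi_r^\perp$ and the
frequency are $C^1$, and
\begin{equation}\label{eq:phi}
\|w^2\varphi(z)\|_2\le C|z|^{2-p},\qquad
\|w^2D\varphi(z)\|\le C|z|^{1-p},\qquad
\frac d{dr}\|\Phi_r\|_2^2\ge1 .
\end{equation}
\end{lemma}

\begin{proof}
Put $\Omega=r^{p-1}$ and $\Phi=r(e_0+\psi)$. The equation is equivalent
to $\omega=\Omega-\alpha-1+\gamma_0\psi_1$ together with
\[
\psi=(L+\Omega)^{-1}\bigl[\gamma_0e_1+(\alpha+1-\gamma_0\psi_1)\psi
+\Omega F(\psi)\bigr].
\]
The weights $y=\min\{w^2,k\}$ satisfy
$\gamma_n(y_{n+1}-y_n)^2\le Cy_ny_{n+1}$ uniformly in $k$. By
\eqref{eq:IMS}, $(L+\Omega)^{-1}$ has norm at most $2/\Omega$ for the
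norm $\|w^2\cdot\|_2$ when $\Omega$ is large. The right side is therefore
a contraction, with constant $O(\Omega^{-1})$, on a ball of radius
$C/\Omega$ in that norm. Its $\Omega$-derivative on the ball is
$O(\Omega^{-2})$. The implicit function theorem gives
$\|w^2\partial_\Omega\psi\|_2\le C\Omega^{-2}$, and \eqref{eq:phi}
follows. The same map has Lipschitz constant $O(\Omega^{-1})$ on the
unweighted ball $\|\psi\|_2\le1/r$, which proves uniqueness.
\end{proof}

The solitons of \cite[Theorem~1 and Proposition~1]{KS1} have value at the
origin tending to infinity and tail tending to zero in $\ell^1$. By
uniqueness, those of large frequency belong to this family.

\begin{proposition}\label{prop:resolve}
Suppose that $v$ solves $\ii v'=Lv-F(v)$ and lies in
$L^4([0,\infty);\ell^4)$. There are $\delta,r_1>0$ such that every
solution of \eqref{eq:lattice} with $|u_0(0)|\ge r_1$ and
$\|u^\perp(0)-v(0)\|_2\le\delta$ resolves.
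\end{proposition}

\begin{proof}
Use the value at the origin as the modulation parameter:
\[
z(t)=u_0(t),\qquad \eta(t)=u^\perp(t)-\varphi(z(t)).
\]
As long as $|z|$ is large, the stationary equation and the identity
$D\varphi(z)[\ii z]=\ii\varphi(z)$ give
\begin{gather}
z'=\ii\omega(|z|)z+\ii\gamma_0\eta_1,\qquad
\ii\eta'=L\eta-F(\eta)-\mathcal R,\label{eq:mod}\\
\mathcal R=F(\varphi+\eta)-F(\varphi)-F(\eta)
+\ii D\varphi(z)[\ii\gamma_0\eta_1].\notag
\end{gather}

Put $r=|z(0)|$ and $B=\|v(0)\|_2+2$. Let $[0,T^*)$ be the maximal
interval on which $|z|>r/2$ and $\|\eta\|_2<B$. There, conservation of
mass gives $\bigl||z|^2-r^2\bigr|\le(B+1)^2$, so $|z|\ge3r/4$ for large
$r$. From \eqref{eq:phi} and
\[
|F(\varphi+\eta)-F(\varphi)-F(\eta)|\le
C|\varphi||\eta|(|\varphi|+|\eta|)^{p-2}
\]
we obtain
\begin{equation}\label{eq:R}
\|w\mathcal R\|_2\le C_Br^{-1}\|w^{-1}\eta\|_2,\qquad
\|F(\eta)\|_{4/3}\le C_B\|\eta\|_4^3 .
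\end{equation}

Let $\varepsilon>0$ be small in terms of $B$.
Proposition~\ref{prop:linear} gives $v\in Z([0,\infty))$. By Duhamel's
formula we can therefore fix $T$ with
$\|\e^{-\ii(t-T)L}v(T)\|_{Z([T,\infty))}\le\varepsilon$. On $[0,T]$,
Gronwall's inequality gives
$\|\eta-v\|_2\le C_{B,T}(\delta+r^{-1})$. For small $\delta$ and large
$r$ it follows that $T^*>T$, that $\|\eta(T)\|_2\le B-3/2$, and that the
free evolution of $\eta(T)$ has $Z$-norm at most $2\varepsilon$.

For $T<T'<T^*$ put $x=\|\eta\|_{Z([T,T'])}$.
Proposition~\ref{prop:linear} and \eqref{eq:R} yield
\begin{equation}\label{eq:boot}
\begin{gathered}
x\le2\varepsilon+C_B(x^3+r^{-1}x),\\
\|\eta(T')\|_2\le\|\eta(T)\|_2+C_B(x^3+r^{-1}x).
\end{gathered}
\end{equation}
By continuity in $T'$, $x\le4\varepsilon$ and $\|\eta(T')\|_2\le B-1$.
Hence $T^*=\infty$, and Proposition~\ref{prop:linear} provides $u_+$ with
$\|\eta(t)-\e^{-\ii tH_\alpha}u_+\|_2\to0$.

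In particular $\eta(t)\to0$ weakly. Since $\varphi(z(t))$ stays in a
compact subset of $\ell^2$, the identity
\begin{equation}\label{eq:mass}
\|\Phi_{|z|}\|_2^2=\|u(0)\|_2^2-2\re\langle\varphi(z),\eta\rangle-\|\eta\|_2^2
\end{equation}
shows that $\|\Phi_{|z(t)|}\|_2^2$ converges. By \eqref{eq:phi}, $|z(t)|$
tends to a limit $r_+$. Take $\theta=\arg z$. Then \eqref{eq:mod} gives
$\theta'=\omega(|z|)+\gamma_0\re(\eta_1/z)\to\omega(r_+)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:soliton}]
For (i), apply Proposition~\ref{prop:resolve} with $v=0$. Put
$d=\|u(0)-\Phi_r\|_2$, so that $\|\eta(0)\|_2\le Cd$. We may take $T=0$
in \eqref{eq:boot} and replace $2\varepsilon$ by $Cd$. This gives
$\sup_t\|\eta(t)\|_2\le Cd$. Then \eqref{eq:mass} and \eqref{eq:phi} give
$\bigl||z(t)|-r\bigr|\le Cd$, and the uniform bound follows.

For (ii), the equation $\ii v'=Lv-|v|^2v$ is \eqref{eq:dirichlet}. By
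Proposition~\ref{prop:decay}, its solution with the given initial value
lies in $L^4([0,\infty);\ell^4)$. Proposition~\ref{prop:resolve}
therefore applies.
\end{proof}

\section{Discussion and open problems}

Theorem~\ref{thm:main} gives the exact threshold in the finite-variance
class, and for radial finite-energy data apart from the endpoint mass. It
does not cover general Hilbert--Schmidt data or nonradial data of merely
finite energy. The natural conjecture is that all solutions with $M<M_*$
scatter, as in Dodson's theorem. For positive integers $\alpha$, part (i)
gives scattering up to $M_*$ for the cubic $H_\alpha$ equation, but we do
not claim that this value is sharp in those sectors.

In the defocusing equation the two orders of a pair exchange roles, and
the unfavorable terms grow with $\|X\|_\infty^2$. Whether every
defocusing solution scatters is open.

Theorem~\ref{thm:soliton} concerns large solitons on the lattice. It
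gives convergence of the amplitude and frequency, but not of the phase
shift $\theta(t)-\omega(r_+)t$. Asymptotic stability of the standing
waves with mass close to $M_*$, and under nonradial perturbations, is not
addressed by our argument.

\begin{thebibliography}{99}

\bibitem{ADM} A.~K. Arora, B.~Dodson, and J.~Murphy, \emph{Scattering
below the ground state for the 2d radial nonlinear Schr\"odinger
equation}, Proc. Amer. Math. Soc. \textbf{148} (2020).

\bibitem{Bambusi} D.~Bambusi, \emph{Asymptotic stability of breathers in
some Hamiltonian networks of weakly coupled oscillators}, Comm. Math.
Phys. \textbf{324} (2013).

\bibitem{Banica} V.~Banica, \emph{Remarks on the blow-up for the
Schr\"odinger equation with critical mass on a plane domain}, Ann. Sc.
Norm. Super. Pisa Cl. Sci. (5) \textbf{3} (2004).

\bibitem{CFW} T.~Chen, J.~Fr\"ohlich, and J.~Walcher, \emph{The decay of
unstable noncommutative solitons}, Comm. Math. Phys. \textbf{237} (2003).

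\bibitem{CK} M.~Christ and A.~Kiselev, \emph{Maximal functions associated
to filtrations}, J. Funct. Anal. \textbf{179} (2001).

\bibitem{DTG} G.~De Palma, D.~Trevisan, and V.~Giovannetti, \emph{Passive
states optimize the output of bosonic Gaussian quantum channels}, IEEE
Trans. Inform. Theory \textbf{62} (2016).

\bibitem{Dodson} B.~Dodson, \emph{Global well-posedness and scattering
for the mass critical nonlinear Schr\"odinger equation with mass below
the mass of the ground state}, Adv. Math. \textbf{285} (2015).

\bibitem{DG} B.~Durhuus and V.~Gayral, \emph{The scattering problem for a
noncommutative nonlinear Schr\"odinger equation}, SIGMA \textbf{6}
(2010); arXiv:0903.1493.

\bibitem{Folland} G.~B. Folland, \emph{Harmonic Analysis in Phase Space},
Princeton University Press, 1989.

\bibitem{GV} J.~Ginibre and G.~Velo, \emph{On a class of nonlinear
Schr\"odinger equations. II}, J. Funct. Anal. \textbf{32} (1979).

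\bibitem{GMS} R.~Gopakumar, S.~Minwalla, and A.~Strominger,
\emph{Noncommutative solitons}, J. High Energy Phys. (2000), no.~5, 020.

\bibitem{Kato} T.~Kato, \emph{Wave operators and similarity for some
non-selfadjoint operators}, Math. Ann. \textbf{162} (1966).

\bibitem{KTV} R.~Killip, T.~Tao, and M.~Visan, \emph{The cubic nonlinear
Schr\"odinger equation in two dimensions with radial data}, J. Eur. Math.
Soc. \textbf{11} (2009).

\bibitem{KKT} T.~Koornwinder, A.~Kostenko, and G.~Teschl, \emph{Jacobi
polynomials, Bernstein-type inequalities and dispersion estimates for the
discrete Laguerre operator}, Adv. Math. \textbf{333} (2018).

\bibitem{KT} A.~Kostenko and G.~Teschl, \emph{Dispersion estimates for
the discrete Laguerre operator}, Lett. Math. Phys. \textbf{106} (2016).

\bibitem{KS1} A.~J. Krueger and A.~Soffer, \emph{Structure of
noncommutative solitons: existence and spectral theory}, Lett. Math.
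Phys. \textbf{105} (2015); arXiv:1411.4644.

\bibitem{KS2} A.~J. Krueger and A.~Soffer, \emph{Dynamics of
noncommutative solitons II: spectral theory, dispersive estimates and
stability}, arXiv:1411.5859.

\bibitem{LS} E.~Lenzmann and J.~Sok, \emph{A sharp rearrangement
principle in Fourier space and symmetry results for PDEs with arbitrary
order}, arXiv:1805.06294.

\bibitem{Li} Y.-T. Li, \emph{The Koornwinder--Kostenko--Teschl conjecture
for Jacobi polynomials and the discrete Laguerre phase transition},
arXiv:2608.30486.

\bibitem{MY} M.~Maeda and M.~Yoneda, \emph{Asymptotic stability of
soliton for discrete nonlinear Schr\"odinger equation on one-dimensional
lattice}, arXiv:2112.00998.

\bibitem{Murphy} J.~Murphy, \emph{Threshold scattering for the 2D radial
cubic-quintic NLS}, Comm. Partial Differential Equations \textbf{46}
(2021).

\bibitem{Shao} S.~Shao, \emph{Sharp linear and bilinear restriction
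estimates for paraboloids in the cylindrically symmetric case}, Rev. Mat.
Iberoam. \textbf{25} (2009).

\bibitem{Weinstein} M.~I. Weinstein, \emph{Nonlinear Schr\"odinger
equations and sharp interpolation estimates}, Comm. Math. Phys.
\textbf{87} (1983).

\bibitem{Werner} R.~Werner, \emph{Quantum harmonic analysis on phase
space}, J. Math. Phys. \textbf{25} (1984).

\bibitem{YZL} B.~Yang, L.~Zhang, and B.~Liu, \emph{Nonradial threshold
scattering for the planar cubic--quintic NLS}, arXiv:2611.23741.

\end{thebibliography}

\end{document}
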